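\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Bb}{\overline{\mathcal B}}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\h}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\RR}{\mathbb R}
\newcommand{\Zet}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{On invertible perverse objects of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article concerns the Picard group of the homotopy category of Soergel bimodules. For every finite Coxeter group we classify the invertible objects which are perverse: up to a twist they are the Rouquier complexes of braids $u^{-1}v$, where $u,v$ are positive lifts of elements of the group. The main step is a rigidity theorem valid for an arbitrary Coxeter system. It asserts that two invertible complexes with no negative extensions between them are isomorphic as soon as they agree modulo the bimodules indexed by elements with several reduced expressions. The full Picard group is not determined here; for finite groups we reduce that problem to a vanishing statement.
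\end{abstract}

\section{Introduction and statement of the result}

\subsection{The Hecke category and its invertible objects}
Let $(W,S)$ be a Coxeter system of finite rank, $\B$ its category of Soergel bimodules over $\RR$, and $\K=K^b(\B)$ the bounded homotopy category. This monoidal category categorifies the Hecke algebra. If $W$ is a Weyl group, it is a graded version of the Borel equivariant derived category of the flag variety.

Rouquier \cite{R} attached an invertible object $F_\beta\in\K$ to every element $\beta$ of the braid group of $W$, and Jensen \cite{J} showed that for finite $W$ this object determines $\beta$. The complementary problem is whether \emph{every} invertible object of $\K$ is a shifted Rouquier complex.

We solve this problem for perverse objects, for all finite $W$. Digne and Gobet \cite{DG} studied the braids $u^{-1}v$, where $u,v$ are positive lifts of elements of $W$, and Gobet \cite[Theorem 6.7]{G} proved that their Rouquier complexes are perverse. We show that there are no other invertible perverse objects, whether or not they are assumed to come from a braid.

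\subsection{Statement of the result}
Let $B_x$, $x\in W$, be the self-dual indecomposable Soergel bimodules, and let $\one=B_e$. We write $(1)$ for the shift of grading, $[1]$ for the homological shift, and $\tw1=(1)[-1]$. A term $B_x(j)$ in homological degree $i$ is said to have \emph{perverse degree} $i-j$. An object of $\K$ is \emph{perverse}, or linear, if all terms of its minimal complex have perverse degree zero. For $w\in W$ let $F_w$ be the Rouquier complex of the positive lift of $w$.

\begin{Thm}\label{main}
Let $W$ be finite. An object $X\in\K$ is perverse and invertible if and only if $X\cong F_u^{-1}F_v\tw j$ for some $u,v\in W$ and $j\in\Zet$.
\end{Thm}

This follows from two statements about invertible objects which need not be perverse. Let $I\subset W$ be the set of elements having at least two reduced expressions. Let $\Bb$ be the quotient of $\B$ by the morphisms which factor through sums of shifts of the $B_x$, $x\in I$. It is a monoidal category, and we set $\Kb=K^b(\Bb)$. For $X,Y$ in $\K$ or $\Kb$ put
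$$\Hom^p(X,Y)=\bigoplus_{j\in\Zet}\Hom(X,Y\tw j[p]).$$

\begin{Thm}\label{reduction}
Let $W$ be finite and let $X\in\K$ be invertible. There exist a braid $\beta$ and integers $i,j$ such that $X\cong F_\beta(j)[i]$ in $\Kb$. If $X$ is perverse, then $X\cong F_u^{-1}F_v\tw j$ in $\Kb$ for some $u,v\in W$, $j\in\Zet$.
\end{Thm}

\begin{Thm}\label{rigid}
Let $W$ be arbitrary and let $X,Y\in\K$ be invertible. Suppose that $X\cong Y$ in $\Kb$ and that, in $\K$,
$$\Hom^p(X,Y)=0=\Hom^p(Y,X)\qquad\text{for all } p<0.$$
Then $X\cong Y$ in $\K$.
\end{Thm}

These results fall short of computing the Picard group of $\K$. What remains to be done is stated in \S\ref{further}.

\subsection{Description of the strategy}
The proof of Theorem \ref{reduction} multiplies $X$ by Rouquier complexes until its action on the cell of the simple reflections becomes exact. The method of shrinking cohomological amplitude along a maximal reduced word is taken from Hara and Wemyss \cite{HW}. Related arguments for $2$-Calabi--Yau categories appear in \cite{BT}, \cite{BDL}.

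For Theorem \ref{rigid} we deform an invertible complex to a family of curved complexes over the dual of the reflection representation. This is the $y$-ification of Gorsky and Hogancamp \cite{GH}. The key observation (Lemma \ref{key}) is that the bimodules $B_x$, $x\in I$, cannot support such a deformation outside a subset of codimension two. Hence the families attached to $X$ and $Y$ agree in codimension one. The vanishing hypothesis makes the module of morphisms between them reflexive, so an isomorphism extends to the origin. The idea of reducing to codimension one is familiar from \cite{AJS}.

\section{Notations and recollections}\label{notation}

\subsection{Soergel bimodules}
We use the reflection faithful realization $\h$ of \cite[\S 3.1]{EW}. For finite $W$ it is the usual reflection representation. Let $R=Sym(\h^*)$, with $\h^*$ in degree $2$. Tensor product over $R$ is denoted by juxtaposition. For $\la\in\h^*$ we write $\la^L$, $\la^R$ for left and right multiplication by $\la$.

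Let $b_x\in\Zet[W]$ be the Kazhdan--Lusztig basis at $q=1$, so that $b_s=1+s$ for $s\in S$. The sign character kills $b_x$ for all $x\ne e$. We use the following consequences of \cite{KL}, \cite{S}, \cite{EW}. They remain true after extension of scalars.

\begin{itemize}
\item[(S1)] The graded space of bimodule maps $B_x\to B_y$ has finite dimensional components. It lives in non-negative degrees congruent to $\ell(x)+\ell(y)$ modulo $2$. In degree zero it consists of the scalars if $x=y$ and vanishes otherwise. A nonzero map $\one\to B_x$ or $B_x\to\one$ of degree one exists only for $x\in S$.

\item[(S2)] If $sx<x$ then $B_sB_x\cong B_x(1)\oplus B_x(-1)$. If $sx>x$ then $B_sB_x$ is a sum of unshifted $B_z$. The same holds on the right. Multiplication by $B_z$ is biadjoint to multiplication by $B_{z^{-1}}$.

\item[(S3)] Let $Q$ be the fraction field of $R$. For $M\in\B$ there is a functorial decomposition $M\otimes_RQ=\bigoplus_{w\in W}M^w$, with $\la^L=(w^{-1}\la)^R$ on $M^w$. The dimension of $B_x^w$ is the coefficient of $w$ in $b_x$.
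\end{itemize}

\subsection{The perverse $t$-structure}
Let $\K^{\le t}$ and $\K^{\ge b}$ consist of the objects whose minimal complexes have all terms in perverse degree $\le t$ and $\ge b$ respectively. Let $\K^{[b,t]}$ be their intersection. By (S1) and \cite[\S 5]{AR} this is a bounded $t$-structure. Its heart has finite length, with simple objects $B_x\tw j$. The same applies to $\Kb$, with $x\notin I$. In particular $\Hom^p(X,Y)=0$ for $p<0$ if $X,Y$ are perverse.

Recall that $F_s=[B_s\to\one(1)]$ and $F_s^{-1}=[\one(-1)\to B_s]$, with $B_s$ in degree zero. If $sx>x$, then $F_s^{\pm1}B_x$ is perverse. If $sx<x$, then
\begin{equation}\label{descent}
F_sB_x\cong B_x(-1),\qquad F_s^{-1}B_x\cong B_x(1)=B_x\tw1[1].
\end{equation}
The same holds on the right. Thus multiplication by $F_s$ on either side preserves $\K^{\ge b}$, and multiplication by $F_s^{-1}$ preserves $\K^{\le t}$.

The complexes $F_w$, and hence their duals $F_w^{-1}$, are perverse \cite[Theorem 6.9]{EW}. It follows that
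\begin{equation}\label{mikado}
F_u^{-1}F_v\ \text{ is perverse for all } u,v\in W.
\end{equation}
Indeed, it lies in $\K^{\le0}$ because $F_v$ does, and in $\K^{\ge0}$ because $F_u^{-1}$ does.

\subsection{The cell of the simple reflections}
Set $\cc=W\setminus(I\cup\{e\})$. The following facts are due to Lusztig \cite[Proposition 3.8]{L1}, \cite[Chapters 14, 15 and Proposition 18.4]{L2}.

\begin{itemize}
\item[(C1)] For any $W$, the $B_x$, $x\in I$, generate a two-sided tensor ideal containing no other indecomposable $B_z$. In particular, the $b_x$, $x\in I$, span a two-sided ideal of $\Zet[W]$.

\item[(C2)] Let $W$ be finite. The $a$-function equals $1$ on $\cc$. Thus for $x,z\in\cc$ the object $B_xB_z\in\Bb$ is a sum of objects $B_w(j)$ with $w\in\cc$ and $|j|\le1$.

\item[(C3)] Let $W$ be finite. Every $x\in\cc$ has a unique left descent, and elements $x,x'\in\cc$ with the same left descent lie in one right cell. For such $x,x'$ there is $z\in\cc$ such that $B_{x'}(1)$ is a summand of $B_xB_z$.
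\end{itemize}

\section{Invertible objects modulo the ideal}

In this section $W$ is finite and we work in $\Kb$. Put $G=\bigoplus_{x\in\cc}B_x$. For any $Y$, all terms of $YG$ are indexed by elements of $\cc$.

\subsection{Reducing the amplitude}

\begin{Lem}\label{transfer}
Let $M=YG\in\Kb^{\le t}$, and let $x,x'\in\cc$ have the same left descent. If $\Hom^{-t}(M,B_{x'})\ne0$, then $\Hom^{-t}(M,B_x)\ne0$.
\end{Lem}

\begin{proof}
Choose $z$ as in (C3), so that $B_{x'}$ is a summand of $B_xB_z(-1)$. By adjunction,
$$\Hom^{-t}(MB_{z^{-1}},B_x(-1))\ne0.$$
By (C2), the object $MB_{z^{-1}}=Y(GB_{z^{-1}})$ is a direct sum of summands of the objects $M(j)$, $|j|\le1$. We have $M(j)\in\Kb^{\le t-j}$, while $B_x(-1)[-t]$ has perverse degree $t+1$. So only $j=-1$ can contribute, which gives the claim.
\end{proof}

\begin{Prop}\label{shrink}
Let $Y\in\Kb$ be invertible, and suppose that $YG\in\Kb^{[b,t]}$ with $b<t$.

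a) There is $u\in W$ with $F_uYG\in\Kb^{[b+1,t]}$.

b) There is $v\in W$ with $F_v^{-1}YG\in\Kb^{[b,t-1]}$.
\end{Prop}

\begin{proof}
Choose $u$ of maximal length such that $M=F_uYG$ lies in $\Kb^{\le t}$. Then $M\in\Kb^{\ge b}$. Assume that $M\notin\Kb^{\ge b+1}$. The perverse cohomology $H^b(M)$ then has a simple subobject $B_x\tw k$ with $x\in\cc$. Let $s$ be the left descent of $x$.

Apply $F_s^{-1}$ to the nonzero map $B_x\tw k[-b]\to M$. By \eqref{descent} we get a nonzero map to $F_s^{-1}M$ from an object of perverse degree $b-1$. If $su<u$, this is impossible, since then $F_s^{-1}M=F_{su}YG\in\Kb^{\ge b}$. Hence $su>u$.

By maximality of $u$, the object $F_sM=F_{su}YG$ does not lie in $\Kb^{\le t}$. It lies in $\Kb^{\le t+1}$, so for some $x'\in\cc$ we have
$$0\ne\Hom^{-t-1}(F_sM,B_{x'})=\Hom^{-t-1}(M,F_s^{-1}B_{x'}).$$
Since $M\in\Kb^{\le t}$, the object $F_s^{-1}B_{x'}$ cannot be perverse. Therefore $sx'<x'$, and \eqref{descent} gives $\Hom^{-t}(M,B_{x'})\ne0$.

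By Lemma \ref{transfer}, some twist of $B_x$ is a quotient of $H^t(M)$. It is also, up to a twist, a subobject of $H^b(M)$. The composition
$$M\to B_x\tw{k'}[-t]\to M\tw{k'-k}[b-t]$$
is nonzero on $H^t$. However, $F_uY$ is invertible, so $\Hom^{b-t}(M,M)=\Hom^{b-t}(G,G)=0$. This contradiction proves (a).

Part (b) is proved by the same argument with all arrows reversed and with $F_s$ and $F_s^{-1}$ interchanged.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}
The quotient of $\B$ by all $B_x$, $x\ne e$, is the category of finite dimensional graded vector spaces. An invertible complex of those has one dimensional cohomology. Hence the minimal complex of an invertible object of $\K$ has exactly one term which is a shift of $\one$. We call it the \emph{unit term}. Multiplication by $F_s^{\pm1}$ does not change its perverse degree.

After shifting $X$, we may assume that its unit term has perverse degree zero. Choose $b\le0\le t$ with $XG\in\Kb^{[b,t]}$. Apply Proposition \ref{shrink}(a) $|b|$ times, and then Proposition \ref{shrink}(b) $t$ times. We obtain a braid $\gamma$ such that $Y=F_\gamma X$ satisfies $YG\in\Kb^{[0,0]}$.

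If $X$ is perverse, no shift is needed, and by (C2) we can take $b=-1$, $t=1$. In that case $F_\gamma=F_v^{-1}F_u$. It remains to show that $Y\cong\one\tw j$ in $\Kb$ for some $j$.

Let $n\ge0$ be the top perverse degree of $Y\in\Kb$. Suppose that $H^n(Y)$ has a simple quotient $B_x\tw k$ with $x\in\cc$, and let $r$ be a right descent of $x$. Since $B_x$ is a summand of $B_xB_r(-1)$, adjunction gives
$$\Hom^{-n}(YB_r,B_x(-1))\ne0.$$
But $YB_r$ is perverse, while $B_x(-1)[-n]$ has perverse degree $n+1>0$. This is impossible. So every simple quotient of $H^n(Y)$ is a twist of $\one$, and in particular $n=0$.

Dually, the bottom perverse degree of $Y$ is zero and every simple subobject of $Y$ is a twist of $\one$. Only one composition factor of $Y$ is a twist of $\one$. It is both the socle and the head, so it is all of $Y$. \qed

\section{Curved complexes}

In this section and the next one $W$ is arbitrary.

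\subsection{Definitions}
Let $K\supset\RR$ be a field and $\la\in\h^*\otimes K$. A \emph{$\la$-complex} is a finite direct sum $M$ of shifts of the bimodules $B_x\otimes K$, together with a bimodule endomorphism $D$ of degree one such that
$$D^2=\la^L-\la^R.$$
The right hand side commutes with all bimodule maps. Hence maps between two $\la$-complexes form an ordinary complex, and homotopy equivalence makes sense. The bimodule $\one$ with $D=0$ is a $\la$-complex. We omit $\otimes K$ from the notation.

Fix a decomposition of $M$ into indecomposables. The summands $B_x(-p)$ with a given $p$ form the \emph{$p$-th layer}. A component $B_x(-p)\to B_{x'}(-p')$ of $D$ is a map $B_x\to B_{x'}$ of degree $1+p-p'$. We call $M$ \emph{minimal} if all components of degree zero vanish.

Gaussian elimination applies as for ordinary complexes. A nonzero component of degree zero is an isomorphism between two summands $P$ and $P'$. Then $P\oplus D(P)$ is a contractible $\la$-subcomplex, and it splits off. So every $\la$-complex is homotopy equivalent to a minimal one, whose terms are among those of the original.

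In a minimal $\la$-complex, $D$ can only preserve or lower the layer. Therefore each layer, with the components of $D$ inside it, is again a $\la$-complex.

\subsection{Vanishing in codimension one}

\begin{Lem}\label{key}
Suppose that the stabilizer of $\la$ in $W$ is trivial or is generated by a reflection $t$. Let $(M,D)$ be a $\la$-complex with $M=\bigoplus_{x\in I}B_x^{\oplus n_x}$, all summands unshifted. Then $M=0$.
\end{Lem}

\begin{proof}
Write $M=M_0\oplus M_1$ according to the parity of $\ell(x)$. By (S1), $D$ interchanges $M_0$ and $M_1$. It preserves the decomposition (S3), and $D^2$ acts on $M^w$ by the scalar $w^{-1}\la-\la$. If $w\la\ne\la$, then $D$ is invertible on $M^w$, and so $\dim M_0^w=\dim M_1^w$. Consequently the element
$$c=\sum_{x\in I}(-1)^{\ell(x)}n_x\,b_x\in\Zet[W]$$
is supported on the stabilizer of $\la$.

The sign character kills $c$. So $c=0$ if the stabilizer is trivial, and $c=a(1+t)$ with $a\in\Zet$ otherwise.

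Suppose that $a\ne0$. Then $1+t$ lies in the $\mathbb Q$-span of the $b_x$, $x\in I$, which is a two-sided ideal by (C1). Conjugating, we find that this span contains $1+s=b_s$ for some $s\in S$. This contradicts linear independence of the Kazhdan--Lusztig basis. Thus $c=0$, and all $n_x$ vanish.
\end{proof}

\begin{Cor}\label{trivial}
Let $\la$ be as in Lemma \ref{key}. Let $M$ be a $\la$-complex whose terms are one unshifted copy of $\one$ and shifts of bimodules $B_x$, $x\in I$. Then $M$ is homotopy equivalent to $\one$.
\end{Cor}

\begin{proof}
The term $\one$ cannot cancel in Gaussian elimination, so we may assume that $M$ is minimal. The layers with $p\ne0$ vanish by Lemma \ref{key}. By (S1), there are no maps of degree one between $\one$ and $B_x$, $x\in I$. Hence the complement of $\one$ in the zeroth layer is itself a $\la$-complex, and it vanishes as well.
\end{proof}

\section{Rigidity}

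Throughout \S\S\ref{deform}--\ref{extend}, $X\in\K$ is an invertible object with $X\cong\one$ in $\Kb$. We represent it by its minimal complex $(X,d)$. The image of a minimal complex in $\Bb$ is minimal. Hence the terms of $X$ are one copy of $\one$ in homological degree zero and shifts of bimodules $B_x$, $x\in I$.

\subsection{The deformation}\label{deform}
Since $X$ is invertible, the complex of graded endomorphisms of $X$ has cohomology $R$, concentrated in homological degree zero. The ring $R$ acts here by right multiplication.

\begin{Lem}\label{homotopic}
For every $\la\in\h^*$, the endomorphisms $\la^L$ and $\la^R$ of $X$ are homotopic.
\end{Lem}

\begin{proof}
The difference $\la^L-\la^R$ is homotopic to $\mu^R$ for some $\mu\in\h^*$. Passing to $\Kb$, where $X\cong\one$, we see that $\mu$ acts by zero on $\one\in\Bb$. By (S1), a nonzero endomorphism of $\one$ factoring through the $B_x$, $x\in I$, has degree at least four. Hence $\mu=0$.
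\end{proof}

Let $e_1,\dots,e_r$ be a basis of $\h^*$. Let $A=\RR[y_1,\dots,y_r]$ be the ring of polynomial functions on $\h^*$ in the corresponding coordinates. Set $Z=\sum_i y_i(e_i^L-e_i^R)$.

\begin{Lem}[cf.\ \cite{GH}]\label{yify}
There is an $A$-linear bimodule endomorphism $D=d+\delta_1+\delta_2+\cdots$ of $X\otimes A$ with $D^2=Z$. Here $\delta_k$ is homogeneous of degree $k$ in the $y_i$, and its coefficients have homological degree $1-2k$ and internal degree $2k$.
\end{Lem}

\begin{proof}
The equation $d\delta_1+\delta_1d=Z$ is solvable by Lemma \ref{homotopic}. For $k\ge2$ we must solve
$$d\delta_k+\delta_kd=-\sum_{0<i<k}\delta_i\delta_{k-i}.$$
The right hand side is closed, by the previous equations and because $Z$ is central. It has homological degree $2-2k<0$, so it is exact. The sum defining $D$ is finite because $X$ is bounded.
\end{proof}

From now on we grade $X\otimes A$ by the sum of the homological and internal degrees, with $A$ in degree zero. A term $B_x(j)$ of perverse degree $p$ becomes $B_x(-p)$, and $D$ has degree one.

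Let $\fp\subset A$ be a prime ideal with residue field $K$, and let $\la\in\h^*\otimes K$ be the image of $\sum y_ie_i$. Specializing $D$ we get a $\la$-complex $X_\la$.

\begin{Lem}\label{heightone}
If $\fp$ has height at most one, then $X_\la$ is homotopy equivalent to $\one$.
\end{Lem}

\begin{proof}
An element $w\ne e$ fixes $\la$ exactly when the linear equations of its fixed space lie in $\fp$. The linear forms in $\fp$ span a space of dimension at most one. So all such $w$ fix the same hyperplane, and they are reflections because $\h$ is reflection faithful. There is at most one of them, since a product of two reflections is not a reflection. Now Corollary \ref{trivial} applies.
\end{proof}

\subsection{Extending a morphism to the origin}\label{extend}

\begin{Prop}\label{section}
If $\Hom^p(\one,X)=0$ for $p<0$, then there is a morphism $\one\to X$ in $\K$ which becomes an isomorphism in $\Kb$.
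\end{Prop}

\begin{proof}
Let $E$ be the space of all graded bimodule maps $\one\to X$, tensored with $A$. The operator $Z$ kills the image of any such map, so composition with $D$ makes $E$ a complex. It is bounded below, and each $E^p$ is a free $A$-module of finite rank. The complex $E/(y_1,\dots,y_r)E$ has cohomology $\Hom^p(\one,X)$ in degree $p$.

Let $\epsilon:E^0\to A$ be the coefficient of the identity map to the term $\one$. It vanishes on coboundaries. Indeed, a map $\one\to\one$ factoring through some $B_x$, $x\ne e$, has positive degree, and $D$ has no component from the term $\one$ to itself. We claim that
\begin{equation}\label{iso}
\epsilon:H^0(E)\to A\quad\text{is an isomorphism.}
\end{equation}

The perturbation $D-d$ lowers the homological degree of $X$, so it is nilpotent. By the perturbation lemma, $E$ is homotopy equivalent to a complex with terms $\Hom^p(\one,X)\otimes A$. These terms vanish for $p<0$. Thus $H^0(E)$ is the kernel of a map between free $A$-modules of finite rank, and it is reflexive. It therefore suffices to check \eqref{iso} after localizing at a prime $\fp$ of height at most one.

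By Lemma \ref{heightone}, the complex $E\otimes_AK$ is homotopy equivalent to $R\otimes K$ with zero differential. So its cohomology is one dimensional in degree zero and vanishes in degrees $\pm1$. A minimal model of $E_\fp$ over the local ring $A_\fp$ thus has rank one in degree zero and rank zero in degrees $\pm1$. It follows that $H^0(E)_\fp$ is free of rank one, with fiber $H^0(E\otimes_AK)$.

This fiber is spanned by a homotopy equivalence $\one\to X_\la$. Composing it with a homotopy inverse gives the identity of $\one$, and only the term $\one$ contributes to the composition. Hence $\epsilon$ is nonzero on the fiber, and \eqref{iso} is proved.

Choose a cocycle $f\in E^0$ with $\epsilon(f)=1$. Set all $y_i=0$ and take the component of homological degree zero. The result is a morphism of complexes $\one\to X$ whose component on the term $\one$ is the identity. It is an isomorphism in $\Kb$.
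\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Replacing $X$ by $Y^{-1}X$, we may assume that $Y=\one$. Both $X$ and $X^{-1}$ then satisfy the hypotheses of Proposition \ref{section}, because $\Hom^p(\one,X^{-1})=\Hom^p(X,\one)$. We get morphisms $\one\to X$ and $\one\to X^{-1}$ which are isomorphisms in $\Kb$. Multiplying the second one by $X$ gives a morphism $X\to\one$ with the same property.

The composition $\one\to X\to\one$ is a nonzero element of $\End(\one)=\RR$. So $\one$ is a direct summand of $X$. Since $\End(X)=\RR$, we conclude that $X\cong\one$. \qed

\subsection{Proof of Theorem \ref{main}}
The objects $F_u^{-1}F_v\tw j$ are invertible, and they are perverse by \eqref{mikado}.

Conversely, let $X$ be perverse and invertible. By Theorem \ref{reduction}, there is an object $Y=F_u^{-1}F_v\tw j$ with $X\cong Y$ in $\Kb$. Both $X$ and $Y$ are perverse, so $\Hom^p(X,Y)=0=\Hom^p(Y,X)$ for $p<0$. Theorem \ref{rigid} gives $X\cong Y$. \qed

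\section{Further properties}\label{further}

\subsection{Infinite Coxeter groups}
Theorem \ref{rigid} has the following immediate consequence.

\begin{Cor}
For any Coxeter system of finite rank, an invertible perverse object of $\K$ is determined up to isomorphism by its image in $\Kb$.
\end{Cor}

We do not describe the possible images for infinite $W$. The proof of Proposition \ref{shrink} needs an element $u$ of maximal length, and such an element need not exist.

\subsection{The full Picard group}
Let $W$ be finite, and let $N$ be the group of isomorphism classes of invertible $X\in\K$ with $X\cong\one$ in $\Kb$. By Theorem \ref{reduction}, every invertible object of $\K$ is the product of a shifted Rouquier complex and an element of $N$. By Theorem \ref{rigid}, the group $N$ is trivial if and only if
$$\Hom^p(\one,X)=0\qquad\text{for all } X\in N,\ p<0.$$
This vanishing would therefore show that the Picard group of $\K$ consists of shifted Rouquier complexes. We have not proved it.

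\end{document}
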